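# A SHORT PROOF OF THE BOGOMOLOV CONJECTURE FOR CURVES OF GENUS 2 OVER FUNCTION FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Moriwaki's effective Bogomolov bound for non-isotrivial curves of genus 2 over function fields, in every characteristic, using only classical intersection theory on a fibered surface.

## 1. Introduction

Fix an algebraically closed field $k$ of any characteristic. Let $f:X\to Y$ be a generically smooth semistable fibration of genus 2 from a smooth projective surface to a smooth projective curve over $k$. Thus the fibers are connected nodal curves containing no $(-1)$-curves. Write $K=k(Y)$, and let $C$ be the generic fiber. Put $j(x)=2x-\omega_C\in \mathrm{Jac}(C)(\overline K)$ for $x\in C(\overline K)$, and denote the Néron–Tate semi-norm by $\|\cdot\|$. For $P\in\mathrm{Jac}(C)(\overline K)$ and $r\ge 0$, define

$$B_C(P;r)=\{x\in C(\overline K)\mid \|j(x)-P\|\le r\},\qquad r_C(P)=\sup\{r\ge0\mid B_C(P;r)\text{ is finite}\},$$

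where $\sup\emptyset=-\infty$. The effective Bogomolov conjecture asks for an explicit positive lower bound for $r_C(P)$ when $f$ is non-isotrivial.

Let $\delta_0$ and $\delta_1$ be the numbers of non-separating and separating nodes in the fibers of $f$, and put $\delta=\delta_0+\delta_1$. Moriwaki [9] proved the conjecture with the bound $\sqrt{2\delta/135}$. We prove his theorem in the slightly sharper form recorded in [10, §5].

**Theorem 1.1.** *If $f$ is non-isotrivial, then $f$ is not smooth and*

$$\inf_{P\in \mathrm{Jac}(C)(\overline K)} r_C(P)\ \ge\ \sqrt{\frac{2}{135}\delta_0+\frac25\delta_1}\ \ge\ \sqrt{\frac{2}{135}\delta}.$$

The proof in [9] has three ingredients:

- Zhang's admissible pairing and his theorem on small points [13];
- the Green functions of the seven types of semistable fiber;
- the vanishing orders of the genus 2 discriminant, due to Ueno, Saito and Liu.

The later approaches known to us [2, 5, 7, 12, 14] also pass through the admissible pairing. The proof below needs none of these ingredients. We write down one vertical divisor, by a single formula valid for all fibers, and apply the Hodge index theorem to the average of finitely many sections. The discriminant is replaced by the determinant of a $3\times3$ matrix.

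Several of the underlying ideas have earlier sources. Expressing the height as an intersection number and bounding it by a self-intersection is Zhang's strategy [13, Theorem 5.6]. Kühn and Müller [6] used vertical divisors in place of Green functions to bound $\omega^2$ on arithmetic surfaces. Averaging the Hodge index inequality over many points is a classical device, used for instance in [7]. Proposition 2.3 is one half of Mumford's relation $10\lambda=\delta_0+2\delta_1$ [11]. We prove it with the multiplication map familiar from the theory of genus 2 fibrations [1]. What this note contributes is the direct argument of §2 and §3, which reaches the full constant with finite sums on the dual graphs.

## 2. Notations and ideas

We write $\omega=\omega_{X/Y}$ and identify points of $C(K)$ with sections of $f$. A section $x$ satisfies $x^2=-\omega\cdot x$ by adjunction.

We normalize the height as in [8, §2] and [9]. Let $A$ be a $\mathbb Q$-divisor on $X$ of degree zero on $C$. There is a vertical $\mathbb Q$-divisor $\Phi$ such that $A+\Phi$ is orthogonal to all vertical curves, and the square of the semi-norm is $-(A+\Phi)^2$. This quadratic form is non-negative by the Hodge index theorem. Since $A\cdot\Phi=-\Phi^2$, and $\Phi^2\le0$ by Zariski's lemma, we have

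$$\|A|_C\|^2=-A^2+\Phi^2\le -A^2. \tag{2.1}$$

After a finite base change of degree $d$ and minimal resolution, $f$ remains semistable. The numbers $\omega^2$, $\delta_0$, $\delta_1$ and all squared semi-norms are then multiplied by $d$.

The theorem rests on two statements, proved in §3 and §4.

**Proposition 2.2.** *There are a vertical $\mathbb Q$-divisor $V$ with $\omega\cdot V=0$ and a rational number $R$ such that:*

1. *$\|j(x)\|^2=8(\omega-V)\cdot x-\omega^2-R$ for every section $x$;*
2. *$R+8V\cdot x\le\delta$ for every section $x$;*
3. *$R-2V^2\le \frac5{27}\delta_0+\delta_1$.*

**Proposition 2.3.** $\omega^2\ge\frac15\delta_0+\frac75\delta_1$.

Put $\gamma=\omega^2-\frac5{27}\delta_0-\delta_1$. The first proposition lets us count small points directly.

**Theorem 2.4.** *If $B_C(P;r)$ contains $N\ge1$ distinct points, then*

$$N(\gamma-r^2)\le r^2+\omega^2+\delta.$$

*Proof.* Both sides scale in the same way under base change. We may therefore assume that the points are sections $x_1,\dots,x_N$. Set

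$$D=\frac1N\sum_i x_i,\qquad m=\frac1N\sum_i j(x_i)\in \mathrm{Jac}(C)(K)\otimes\mathbb Q,\qquad h=\frac1N\sum_i\|j(x_i)\|^2.$$

The mean minimizes the mean square distance, so

$$h-\|m\|^2\le\frac1N\sum_i\|j(x_i)-P\|^2\le r^2. \tag{2.5}$$

Let $L=\omega-V$. Then $L^2=\omega^2+V^2$, and Proposition 2.2(1) gives $8L\cdot D=h+\omega^2+R$. The divisor $2D-L$ restricts to $m$ on $C$. Hence, by (2.1) and Proposition 2.2(3),

$$2\|m\|^2\le 8L\cdot D-2L^2-8D^2=h-\omega^2+(R-2V^2)-8D^2\le h-\gamma-8D^2 .$$

Distinct sections have non-negative intersection. So adjunction and Proposition 2.2(2) give

$$-8D^2\le\frac{8\,\omega\cdot D}{N}=\frac{h+\omega^2+R+8V\cdot D}{N}\le\frac{h+\omega^2+\delta}{N}.$$

Combining the last two displays, and then using $2N\ge N+1$ and (2.5), we obtain

$$N\gamma\le (N+1)h-2N\|m\|^2+\omega^2+\delta\le (N+1)r^2+\omega^2+\delta. \qquad\square$$

*Proof of Theorem 1.1.* The coarse moduli space of smooth curves of genus 2 is affine in every characteristic [4]. If $f$ were smooth, the map from $Y$ to this space would be constant and $f$ would be isotrivial. Thus $\delta>0$, as observed in [9]. By Proposition 2.3,

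$$\gamma\ge\Big(\frac15-\frac5{27}\Big)\delta_0+\Big(\frac75-1\Big)\delta_1=\frac2{135}\delta_0+\frac25\delta_1>0.$$

By Theorem 2.4, $B_C(P;r)$ is finite whenever $r^2<\gamma$. Hence $r_C(P)\ge\sqrt\gamma$ for all $P$. $\square$

## 3. Calculation of $V$ and $R$

We prove Proposition 2.2 one fiber at a time. Smooth fibers contribute nothing. Let $F=f^{-1}(y)$ be a singular fiber, with $\delta_y=\delta_{0,y}+\delta_{1,y}$ nodes. Its dual graph has a vertex for each component and an edge for each node.

For a divisor $A$ on $X$, write $\langle A\rangle=\sum_\Gamma (A\cdot\Gamma)[\Gamma]$ for its multidegree on $F$. If $Z=\sum z_\Gamma\Gamma$ is supported in $F$, then

$$Z\cdot\Gamma=\sum_{\text{edges }\Gamma\Gamma'\text{ at }\Gamma}(z_{\Gamma'}-z_\Gamma),\qquad Z^2=-\sum_{\text{edges }\Gamma\Gamma'}(z_\Gamma-z_{\Gamma'})^2. \tag{3.1}$$

**Chains.** The degree of $\omega$ is 2 on $F$ and is non-negative on each component. So $\langle\omega\rangle=[E]+[E']$ for two components $E$ and $E'$, possibly equal. By adjunction, every other component is a smooth rational curve meeting the rest of $F$ in two points.

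The edges are therefore partitioned into *chains* $\Gamma_0,\Gamma_1,\dots,\Gamma_a$, of *length* $a\ge1$, whose ends lie in $\{E,E'\}$ and whose interior vertices do not. Call a chain a *loop* if $\Gamma_0=\Gamma_a$. Otherwise call it a *link*, and number it so that $\Gamma_0=E$.

Let $n$ be the number of links. If $E=E'$, then $n=0$. If $E\ne E'$, adjunction gives $1=\omega\cdot E=2q-2+n$, where $q$ is the arithmetic genus of $E$ together with its loops. The same holds for $E'$. So either $n=3$, or $n=1$ and both sides have genus one. Separating nodes occur only when $n=1$, and they are then exactly the edges of the link.

**Definition of $V$ and $R$.** Let $a_1,\dots,a_n$ be the lengths of the links. Put

$$R_y=\Big(\frac1{a_1}+\dots+\frac1{a_n}\Big)^{-1},$$

with $R_y=0$ if $n=0$. Given a chain, set $\rho=R_y$ if it is a link and $\rho=0$ if it is a loop. Note that $\rho\le a$. Let $V_y$ be the divisor supported in $F$ whose coefficient at the vertex $\Gamma_i$ of a chain of length $a$ is

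$$\tfrac12(a-\rho)\,\tau(1-\tau),\qquad \tau=i/a.$$

The coefficients at $E$ and $E'$ vanish, so $\omega\cdot V_y=0$. We take $V=\sum_yV_y$ and $R=\sum_yR_y$.

**Proof of (1) and (2).** A section $x$ meets exactly one component of $F$. Choose a chain containing this component, say as $\Gamma_i$, and let $\tau=i/a$. We use two auxiliary divisors supported in $F$.

- The divisor $T$ has coefficient $\min(i,l)-il/a$ at the vertex $\Gamma_l$ of this chain, and coefficient $0$ elsewhere.
- The divisor $U$ has coefficient $R_y$ on $E$ and its loops, has coefficient $0$ on $E'$ and its loops, and is linear along each link. If $n=0$, this means $U=0$.

By (3.1) and the definition of $R_y$,

$$\langle T\rangle=(1-\tau)[\Gamma_0]+\tau[\Gamma_a]-[\Gamma_i],\qquad \langle U\rangle=[E']-[E].$$

Since $T$ has coefficient $0$ at $E$ and $E'$, it follows that

$$T^2=-a\tau(1-\tau),\qquad U^2=-R_y,\qquad T\cdot U=0.$$

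Moreover,

$$\langle 2x-\omega+2T\rangle=2(1-\tau)[\Gamma_0]+2\tau[\Gamma_a]-[E]-[E']=\theta\,([E]-[E']),$$

where $\theta=1-2\tau$ for a link and $\theta=\pm1$ for a loop. So with $\Phi_y=2T+\theta U$, the divisor $2x-\omega+\Phi_y$ is orthogonal to all components of $F$. In both cases,

$$-\Phi_y^2=4a\tau(1-\tau)+\theta^2R_y=R_y+4(a-\rho)\tau(1-\tau)=R_y+8V_y\cdot x. \tag{3.2}$$

Adjunction gives $-(2x-\omega)^2=8\,\omega\cdot x-\omega^2$. Statement (1) now follows from the equality in (2.1), with $\Phi=\sum_y\Phi_y$.

The quantity (3.2) is at most $R_y+a-\rho$. This equals $a$ for a link and $R_y+a$ for a loop. Since $R_y$ is at most the length of any link, both values are at most $\delta_y$. Summing over $y$ gives (2).

**Proof of (3).** Across the $i$-th edge of a chain, the coefficient of $V_y$ changes by $(a-\rho)(a+1-2i)/(2a^2)$. Also $\sum_{i=1}^a(a+1-2i)^2=(a^3-a)/3\le a^3/3$. Hence, by (3.1),

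$$-2V_y^2\le\frac16\sum_{\text{chains}}\frac{(a-\rho)^2}{a}=\frac16\sum_{\text{chains}}\Big(a-2\rho+\frac{\rho^2}a\Big)=\frac{\delta_y-2nR_y+R_y}{6}.$$

Therefore

$$R_y-2V_y^2\le\frac{\delta_y+(7-2n)R_y}{6}. \tag{3.3}$$

If $n\le1$, then $R_y=\delta_{1,y}$, and the right side equals $\frac16\delta_{0,y}+\delta_{1,y}$. If $n=3$, then $\delta_y=\delta_{0,y}$, and $R_y\le\delta_y/9$ by the inequality between the harmonic and arithmetic means. The right side is then at most $\frac5{27}\delta_{0,y}$. Summing over $y$ gives (3). $\square$

**Remark 3.4.** The right side of (3.3) agrees with Zhang's invariant $\varepsilon$ as tabulated by de Jong [5]. So nothing is lost in comparison with the admissible pairing. We do not use this fact.

## 4. Estimate of $\omega^2$

We prove Proposition 2.3. Let $\lambda=\deg f_*\omega$. The Riemann–Roch theorem and Noether's formula give

$$\deg f_*\omega^{\otimes2}=\lambda+\omega^2,\qquad 12\lambda=\omega^2+\delta.$$

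Consider the multiplication map

$$\mu:\mathrm{Sym}^2f_*\omega\longrightarrow f_*\omega^{\otimes2}$$

between vector bundles of rank 3. If $s,s'$ is a basis of $H^0(C,\omega_C)$, then $s/s'$ is non-constant, so $s^2,ss',s'^2$ are linearly independent. Thus $\det\mu$ is a non-zero section of a line bundle of degree $(\lambda+\omega^2)-3\lambda=\omega^2-2\lambda$.

**Lemma 4.1.** *For every $y\in Y$, we have $\mathrm{ord}_y(\det\mu)\ge\delta_{1,y}$.*

*Proof.* We may assume that $a=\delta_{1,y}>0$, so that the fiber has a single link, of length $a$. Let $\overline X\to Y$ be the stable model, obtained by contracting the $(-2)$-curves in the fibers. The bundles $f_*\omega$ and $f_*\omega^{\otimes2}$ can be computed on $\overline X$, and their formation commutes with base change (see [3, §1]). The link is contracted to a point with formal equation $uv=t^a$, where $t$ is a uniformizer at $y$.

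Over $S=\mathrm{Spec}\,\mathcal O_{Y,y}/(t^a)$ this equation becomes $uv=0$. Thus $\overline X_S$ consists of two flat nodal curves $Z_1$ and $Z_2$ of genus one over $S$, glued along the section $u=v=0$. A generator of the free rank one $\mathcal O_S$-module $H^0(Z_i,\omega_{Z_i/S})$ has no residue along this section. It therefore extends by zero to a section $s_i$ of $\omega_{\overline X_S/S}$.

Both $s_1$ and $s_2$ are non-zero modulo $t$. Hence $s_1s_2$ is part of a basis of $\mathrm{Sym}^2f_*\omega\otimes\mathcal O_S$. Its image under $\mu$ is zero, because $s_1$ vanishes on $Z_2$ and $s_2$ vanishes on $Z_1$. So $\det\mu\equiv0\pmod{t^a}$. $\square$

Summing over $y$ gives $\omega^2-2\lambda\ge\delta_1$. By Noether's formula,

$$5\omega^2=6(\omega^2-2\lambda)+\delta\ge6\delta_1+\delta=\delta_0+7\delta_1.$$

This proves Proposition 2.3 and completes the proof of Theorem 1.1. $\square$
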